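\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathbf n}
\newcommand{\x}{\mathbf x}

\title[The quartic limit at criticality]{The critical Ising model with Curie--Weiss perturbation\\ has a quartic limit in every dimension $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camia, Jiang and Newman perturbed the nearest-neighbour Ising model in a box by a critical Curie--Weiss interaction. For $d\ge4$ and $\beta=\beta_c$ they showed that every subsequential limit of the normalized magnetization lies in an infinite-parameter family. We prove that the full sequence converges and that the limit has density proportional to $\exp(-cx^4)$. The convergence is quantitative and uniform in $\beta\in[0,\beta_c]$, including in dimension four. The main tool is an inequality, valid for every Ising ferromagnet, that bounds the eighth cumulant of the magnetization by the intersection probability of two independent random-current clusters.
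\end{abstract}
\maketitle

\section{Introduction}

A \emph{ferromagnet} is an Ising model on a finite set $V$ with couplings $J_{xy}\ge0$ and no external field. Let $Y=\sum_{x\in V}\sigma_x$, and let $(-1)^{k-1}U_{2k}$ be its cumulant of order $2k$. By the Lee--Yang theorem and Hadamard factorization \cite{LY,New},
\begin{equation}\label{LY}
\langle e^{zY}\rangle=\prod_{j\ge1}\Big(1+\frac{z^2}{\alpha_j^2}\Big),\qquad
U_{2k}=\frac{(2k)!}{k}\sum_{j\ge1}\alpha_j^{-2k},\qquad 0<\alpha_1\le\alpha_2\le\cdots.
\end{equation}
The \emph{critical Curie--Weiss perturbation} of $Y$ is the random variable $X$ whose law is that of $Y$ tilted by $\exp(Y^2/(2U_2))$. We write $X_n$ for this variable when the ferromagnet is the nearest-neighbour model on $\Lambda_n=[-n,n]^d\cap\Z^d$, at inverse temperature $\beta$, with free boundary conditions. Let $\xi$ have density proportional to $e^{-x^4}$, so that $\E\xi^2=\Gamma(3/4)/\Gamma(1/4)$.

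\subsection*{Previous results}
For $\beta=0$, the convergence of $X_n/\sqrt{\E X_n^2}$ to $\xi/\sqrt{\E\xi^2}$ is due to Simon and Griffiths \cite{SG}. Camia, Jiang and Newman \cite[Theorem 1]{CJN} treated $\beta<\beta_c$, and also $\beta=\beta_c$ when $d\ge4$. They proved that every subsequential limit has, up to scaling, a density proportional to
\begin{equation}\label{family}
e^{-\kappa_1x^4}\prod_j\Big(1+\frac{x^2}{a_j^2}\Big)e^{-x^2/a_j^2},
\qquad \kappa_1=1-\frac12\sum_ja_j^{-4},
\end{equation}
where $a_j$ is the subsequential limit of $\alpha_j(U_4/24)^{1/4}$. They identified the limit as quartic for small $\beta$. Jiang and Newman \cite{JN} extended this to each fixed $\beta<\beta_c$ by showing that $\alpha_1$ stays bounded away from zero.

That argument does not reach $\beta_c$, where $\alpha_1\to0$. To my knowledge, neither the existence nor the form of the limit at $\beta_c$ was known for any $d\ge4$. A mixture of two Gaussians was suggested as a candidate in \cite{CJN}.

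\subsection*{New results}
Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. The symbol $\asymp$ means equality up to such constants. We write $d_W$ for the Wasserstein-$1$ distance.

\begin{theorem}\label{main}
Let $d\ge4$. Put $\varepsilon_n=n^{4-d}$ if $d\ge5$, and $\varepsilon_n=(\log n)^{-c}$ with a suitable $c>0$ if $d=4$. For all $n\ge3$ and all $\beta\in[0,\beta_c]$,
\begin{equation}\label{maineq}
d_W\Big(\frac{X_n}{\sqrt{\E X_n^2}},\frac{\xi}{\sqrt{\E\xi^2}}\Big)\le C\varepsilon_n^{1/4},
\qquad \frac{U_8}{U_4^2}\le C\varepsilon_n,
\qquad \alpha_1U_4^{1/4}\ge c\,\varepsilon_n^{-1/8}.
\end{equation}
If $d\ge5$, then also $\E X_n^2\asymp|\Lambda_n|^{3/2}$ uniformly in $\beta\le\beta_c$, and $U_8/U_4^2\asymp n^{4-d}$ at $\beta=\beta_c$.
\end{theorem}

Thus at $\beta_c$ no subsequence is needed, the product in \eqref{family} is empty, and $\kappa_1=1$. Together with \cite{JN}, this identifies the limit in every case of \cite[Theorem 1]{CJN}. The theorem also covers arbitrary sequences $\beta_n\uparrow\beta_c$.

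The proof starts from a general inequality. Let $u_4$ be the joint cumulant of four spins, and put
\[
\chi(u)=\sum_x\langle\sigma_u\sigma_x\rangle,\qquad
A(u)=-\sum_{x,y,z}u_4(u,x,y,z),\qquad
r_u=\frac{\chi(u)A(u)}{U_4}.
\]

\begin{theorem}\label{eighth}
For every ferromagnet,
\[
\frac{U_8}{U_4^2}\le70\,\PP(\mathcal K\cap\mathcal K'\ne\emptyset)\le1120\sum_{u\in V}r_u^2\,\eta_u .
\]
Here $\mathcal K,\mathcal K'$ are independent double-current clusters with four sources, and $\eta_u\le1$ is the mean reciprocal size of the intersection of two independent two-source clusters rooted at $u$. Both are defined in Section~\ref{sec:currents}.
\end{theorem}

For a vertex-transitive ferromagnet, $r_u=\chi/|V|$ and so $U_8/U_4^2\le1120\,\chi^2/|V|$. By Lemma~\ref{transfer} below, the quartic limit therefore holds along \emph{every} sequence of transitive ferromagnets with $\chi=o(|V|^{1/2})$.

For $d\ge5$, Theorem~\ref{main} follows from Theorem~\ref{eighth} and a priori estimates (Section~\ref{sec:box}). For $d=4$ these estimates miss by a power of $\log n$. Section~\ref{sec:four} reduces the loss to a power of $\log\log n$, and Section~\ref{sec:mult} gains a power of $\log n$ from $\eta_u$. The idea that clusters which meet in four dimensions meet many times is due to Aizenman and Duminil-Copin \cite{ADC}. We implement it through a differential inequality that works with free boundary conditions, and we use neither their mixing theorem nor their triviality theorem.

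\section{From the eighth cumulant to the limit law}

Write $\delta=U_8/U_4^2$ from now on.

\begin{lemma}\label{transfer}
For every ferromagnet, with $b=(U_4/24)^{1/4}$ and a universal constant $C$,
\[
d_W\Big(\frac{X}{\sqrt{\E X^2}},\frac{\xi}{\sqrt{\E\xi^2}}\Big)\le C\delta^{1/4},\qquad
\Big|\frac{b^2\,\E X^2}{U_2^2}-\E\xi^2\Big|\le C\delta^{1/2}.
\]
Moreover $b\alpha_1\ge\delta^{-1/8}$ and $U_4/(24U_2^2)\le\delta\le70$.
\end{lemma}

\begin{proof}
Put $a_j=b\alpha_j$ and $S_k=\sum_ja_j^{-2k}$. By \eqref{LY}, $S_1=U_2/(2b^2)$, $S_2=2$ and $S_4=2\delta/35$. Since $a_1^{-8}\le S_4\le S_2^2$, we get $a_1\ge\delta^{-1/8}$ and $\delta\le70$. Cauchy--Schwarz gives $S_3\le\sqrt{S_2S_4}\le\sqrt\delta$ and $S_1S_3\ge4$. Hence $\tau^2:=b^2/U_2\le\sqrt\delta$, which is the lower bound on $\delta$.

We use the Gaussian transform, as in \cite{CJN}. Let $\tilde X=bX/U_2$ and let $\mathsf N$ be an independent standard normal variable. The density $f$ of $\tilde X+\tau\mathsf N$ is proportional to
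\[
\Phi(x)=e^{-x^2/(2\tau^2)}\langle e^{xY/b}\rangle=\prod_j(1+x^2/a_j^2)e^{-x^2/a_j^2}.
\]
For $y\ge0$ we have
\[
-\frac{y^2}2\le\log(1+y)-y\le\min\Big\{-\frac{y^2}2+\frac{y^3}3,\ -\frac{y^2}{2(1+y)}\Big\}.
\]
Since $a_j^{-2}\le\sqrt2$, it follows that
\[
0\le\Phi(x)-e^{-x^4}\le S_3x^6\Phi(x)\le\sqrt\delta\,x^6\exp\Big(-\frac{x^4}{1+\sqrt2x^2}\Big).
\]
So $\int(1+x^2)|f-f_\xi|\,dx\le C\sqrt\delta$, where $f_\xi$ is the density of $\xi$. Removing $\tau\mathsf N$ gives $d_W(\tilde X,\xi)\le C\delta^{1/4}$ and $|\E\tilde X^2-\E\xi^2|\le C\sqrt\delta$. By the latter bound, dividing $\tilde X$ by $\|\tilde X\|_2$ instead of $\|\xi\|_2$ changes it by at most $C\sqrt\delta$ in $L^1$.
\end{proof}

\section{Cluster measures and the proof of Theorem \ref{eighth}}\label{sec:currents}

In this section the ferromagnet is arbitrary. For $H\subset V$, delete the spins outside $H$. Denote the two-point function of the resulting model by $G_H$, and its other quantities by $u_4^H,\chi_H,A_H,U_k^H$. They are zero if an argument lies outside $H$. We omit the index when $H=V$, and we set $\chi_*=\max_u\chi(u)$.

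Both $G_H$ and $-u_4^H$ are nonnegative, and they are nondecreasing in $H$ and in the couplings. For $G_H$ these are Griffiths' inequalities. For $-u_4^H$, with repeated arguments allowed, they are Lebowitz's inequality and \cite[Theorem 1]{CJNmono}, whose corrected proof is in the erratum. We refer to these facts as \emph{monotonicity}.

A current $\n$ on $H$ assigns a nonnegative integer to each edge of $H$. Its weight is $\prod_eJ_e^{\n_e}/\n_e!$, and its source set $\partial\n$ is the set of vertices of odd degree. Let $Z_H$ be the total weight of sourceless currents, with $Z_\emptyset=1$. The currents with source set $S$ have total weight $Z_H\langle\sigma_S\rangle_H$, where $\sigma_S=\prod_{x\in S}\sigma_x$. The \emph{clusters} of $\n$ are the vertex sets of the connected components of $(H,\{e:\n_e>0\})$.

Let $\x=(x_1,\dots,x_k)$ have even length. If $K$ contains all the $x_i$, let $W_\x(K)$ be the total weight of the pairs of currents on $K$ such that $\partial\n_1=\{x_1\}\Delta\cdots\Delta\{x_k\}$, $\partial\n_2=\emptyset$, and $\n_1+\n_2$ connects $K$. Otherwise put $W_\x(K)=0$. Define measures on subsets $K\subset H$ by
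\[
\mu_\x^H(K)=W_\x(K)\frac{Z_{H\setminus K}^2}{Z_H^2},\qquad
\mu_k^H=\sum_{\x\in H^k}\mu_\x^H,\qquad
\nu_u^H=\sum_{y\in H}\mu_{uy}^H.
\]
We write $\mu[F]$ for the integral of a function or event $F$, and $f(K)=\sum_{v\in K}f(v)$ for a function $f$ on vertices.

In Theorem~\ref{eighth}, $\mathcal K$ and $\mathcal K'$ are independent with law $\mu_4/\mu_4[1]$, and
\[
\eta_u=\frac{1}{\chi(u)^2}\,\nu_u\otimes\nu_u\Big[\frac1{|K\cap K'|}\Big].
\]
By \eqref{onept} below, $\nu_u[1]=\chi(u)$, so $\eta_u\le1$.

By the switching lemma \cite{Aiz}, the sources inside a cluster of $\n_1+\n_2$ can all be moved to $\n_1$ without changing the total weight. Decomposing according to the clusters of the marked points therefore gives, for $I\subset\{1,\dots,k\}$,
\begin{equation}\label{decomp}
\Big\langle\prod_{i\in I}\sigma_{x_i}\Big\rangle\Big\langle\prod_{i\notin I}\sigma_{x_i}\Big\rangle
=\sum_\pi\ \sum_{(K_b)_{b\in\pi}\text{ disjoint}}\frac{Z^2_{V\setminus\bigcup_bK_b}}{Z_V^2}\prod_{b\in\pi}W_{\x_b}(K_b).
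\end{equation}
Here $\x_b=(x_i)_{i\in b}$, and $\pi$ ranges over the partitions of $\{1,\dots,k\}$ whose blocks meet both $I$ and $I^c$ in an even number of labels. A two-block term can be written in two ways:
\begin{equation}\label{sym}
\mu_\x(K)\,\mu_{\mathbf y}^{V\setminus K}(K')=\mu_{\mathbf y}(K')\,\mu_\x^{V\setminus K'}(K).
\end{equation}

For $T\subset V$, let $\E_T$ denote expectation over the following random set $H\subset V\setminus T$: sample two independent sourceless currents on $V$, and delete all clusters of their sum that meet $T$. The next lemma collects standard facts; compare \cite{Aiz} and \cite[Appendix A]{ADC}.

\begin{lemma}
For all vertices, all $T\subset V$ and all $f:V\to[0,\infty)$,
\begin{gather}
\mu_{xy}[1]=G(x,y),\qquad \mu_{xy}[v\in K]=G(x,v)G(v,y),\label{onept}\\
-u_4(x,y,z,w)=2\mu_{xyzw}[1]=2\mu_{xy}\big[G(z,w)-G_{V\setminus K}(z,w)\big],\label{u4}\\
\mu_\x(K)\one_{K\cap T=\emptyset}=\E_T\,\mu_\x^H(K),\label{deplete}\\
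G(x,y)-G_{V\setminus T}(x,y)\le\sum_{v\in T}G(x,v)G(v,y),\qquad A(u)\le2\chi_*^4,\label{simon}\\
\nu_u[\one_{v,z\in K}\,e^{-f(K)}]\le G(v,z)\big(G(u,v)\,\nu_z[e^{-f(K)}]+G(u,z)\,\nu_v[e^{-f(K)}]\big).\label{twopt}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{onept} are cases of \eqref{decomp}, since two labels at $v$ must lie in the same block.

For four points, let $a$ be the one-block term in \eqref{decomp} and $b_1,b_2,b_3$ the two-block terms. The four-point function is $a+b_1+b_2+b_3$, and the three products of two-point functions are $a+b_i$. This gives \eqref{u4}.

For \eqref{deplete}, suppose $K\cap T=\emptyset$ and decompose $Z_{V\setminus K}^2$ according to the union $D$ of the clusters meeting $T$. This gives $Z_{V\setminus K}^2=\sum_{D\cap K=\emptyset}W^T(D)Z^2_{V\setminus(K\cup D)}$, with weights $W^T(D)$ that do not depend on $K$. The claim follows because $W^T(D)Z^2_{V\setminus D}/Z_V^2$ is the probability that $H=V\setminus D$.

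By monotonicity and \eqref{deplete}, $G(x,y)-G_{V\setminus T}(x,y)\le\mu_{xy}[K\cap T\neq\emptyset]$. A union bound gives the first part of \eqref{simon}. Inserting it in \eqref{u4} gives $A(u)\le2\sum_vG(u,v)\chi(v)^3\le2\chi_*^4$.

Finally, \eqref{onept} and \eqref{deplete} give
\begin{align*}
\nu_u[v,z\in K]&=\E_{\{z\}}\big[G(u,v)\chi(v)-G_H(u,v)\chi_H(v)\big]\\
&\le G(u,v)\,\E_{\{z\}}[\chi(v)-\chi_H(v)]+\chi(v)\,\E_{\{z\}}[G(u,v)-G_H(u,v)]\\
&=G(v,z)\big(G(u,v)\chi(z)+G(u,z)\chi(v)\big).
\end{align*}
Apply this in $H$, bound $G_H$ by $G$, and take $\E_T$. This proves \eqref{twopt} with $\one_{K\cap T=\emptyset}$ in place of $e^{-f(K)}$. Now let $T$ contain each vertex $y$ independently with probability $1-e^{-f(y)}$, and average. We call this last step \emph{averaging over $T$}.
\end{proof}

By \eqref{u4}, $\mu_4[1]=U_4/2$, and
\begin{equation}\label{Pstar}
\PP^*(K)=\frac{2}{U_4}\,\mu_2(K)\big(U_2-U_2^{V\setminus K}\big)
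\end{equation}
is a probability measure.

\begin{lemma}\label{fourpt}
We have $r_u\le\PP^*(u\in K)$. Also, for every $f\ge0$,
\[
\mu_4[\one_{u\in K}\,e^{-f(K)}]\le2A(u)\,\nu_u[e^{-f(K)}].
\]
\end{lemma}

\begin{proof}
Put $D_u=\mu_2[\chi(u)^2-\chi_{V\setminus K}(u)^2]$. Since $A(u)=2\mu_2[\chi(u)-\chi_{V\setminus K}(u)]$ by \eqref{u4},
\[
\tfrac12\chi(u)A(u)\le D_u\le\chi(u)A(u).
\]
By \eqref{onept}, $\chi_H(u)^2=\mu_2^H[u\in K]$. So \eqref{sym} gives $\PP^*(u\in K)=2D_u/U_4\ge r_u$.

Next apply \eqref{decomp} to $\langle\sigma_u\sigma_x\rangle\langle\sigma_u\sigma_y\sigma_z\sigma_w\rangle$. The block of $u$ contains $x$ and either three or one of $y,z,w$. Summing over $x,y,z,w$ gives
\[
\chi(u)\big(3\chi(u)U_2-A(u)\big)=\mu_4[u\in K]+3\mu_2[\chi_{V\setminus K}(u)^2].
\]
Hence $\mu_4[u\in K]=3D_u-\chi(u)A(u)\le2\chi(u)A(u)$. Apply this in $H$, and use $A_H\le A$ and \eqref{deplete}:
\[
\mu_4[u\in K,\ K\cap T=\emptyset]\le2A(u)\,\E_T\chi_H(u)=2A(u)\,\nu_u[K\cap T=\emptyset].
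\]
Averaging over $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eighth}]
Let $Y'$ be an independent copy of $Y$. We compute $\E(Y+iY')^8$ in two ways. First,
\[
\log\E e^{z(Y+iY')}=-2U_4\frac{z^4}{4!}-2U_8\frac{z^8}{8!}+O(z^{12}),
\]
so the eighth moment is $140U_4^2-2U_8$.

Second, expand the power and use \eqref{decomp}. A partition into even blocks receives the coefficient
\[
\prod_b\ \sum_{j\text{ even}}\binom{|b|}{j}i^j=\prod_b\operatorname{Re}\,(1+i)^{|b|}.
\]
For $|b|=2,4,6,8$ the factors are $0,-4,0,16$. Only the one-block partition and the $35$ partitions into two blocks of size four survive. Thus
\[
140U_4^2-2U_8=16\mu_8[1]+560\sum_K\mu_4(K)\,\mu_4^{V\setminus K}[1].
\]
For fixed $K$, monotonicity and \eqref{deplete} give
\[
\mu_4^{V\setminus K}[1]\ge\E_K\,\mu_4^H[1]=\sum_{K'\cap K=\emptyset}\mu_4(K').
\]
Therefore $140U_4^2-2U_8\ge140U_4^2\,\PP(\mathcal K\cap\mathcal K'=\emptyset)$. This is the first inequality.

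Let $N=|K\cap K'|$ and $p>0$. Apply Lemma~\ref{fourpt} to $K$ with $f=p\one_{K'}$, and then to $K'$ with $f=p\one_K$:
\[
\mu_4\otimes\mu_4[\one_{u\in K\cap K'}\,e^{-pN}]\le4A(u)^2\,\nu_u\otimes\nu_u[e^{-pN}].
\]
Integrate over $p\in(0,\infty)$ and sum over $u$. This gives $\mu_4\otimes\mu_4[N\ge1]\le4U_4^2\sum_ur_u^2\eta_u$, which is the second inequality.
\end{proof}

\section{Estimates in a box, and the case $d\ge5$}\label{sec:box}

From now on $V=\Lambda=\Lambda_n$, $d\ge4$ and $\beta\le\beta_c$. Let $|\cdot|$ be the sup norm. Let $g(x)=\langle\sigma_0\sigma_x\rangle_{\Z^d,\beta}$, so that $G(x,y)\le g(x-y)$. Put
\[
\lambda=1\quad\text{if }d\ge5,\qquad\lambda=\log n\quad\text{if }d=4.
\]
We use the following published estimates.
\begin{enumerate}
\item[(I1)] The infrared bound is $g(x)\le C(1+|x|)^{2-d}$. Moreover, by \cite[\S1.1 and Theorem 1.4]{DP}, there is a length $L=L(\beta)\in[1,\infty]$, with $L(\beta_c)=\infty$, such that $g(x)\le C\min(|x|,L)^{2-d}e^{-c|x|/L}$ for $x\ne0$. For $2\le|x|\le L$ one has $g(x)\ge c|x|^{2-d}$ if $d\ge5$, and $g(x)\ge c|x|^{-2}/\log|x|$ if $d=4$.
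\item[(I2)] The susceptibility on $\Z^d$ at $\beta_c-t$ is at most $C/t$ if $d\ge5$, and at most $Ct^{-1}\log(2+1/t)$ if $d=4$ \cite{Aiz,AG}.
\item[(I3)] $g(y)\le g(x)$ whenever $|y|\ge d|x|$ \cite{MMS}; see \cite[\S5]{ADC}.
\item[(I4)] With $\Sigma(R)=\sum_{|x|\le R}g(x)$, one has $\Sigma(R')/R'^2\le(C/\beta)\,\Sigma(R)/R^2$ for $1\le R\le R'$. This is the sliding-scale infrared bound \cite[Theorem 5.6]{ADC}.
\end{enumerate}

Let $\varrho(x)$ be the distance from $x$ to $\Z^d\setminus\Lambda$. The reflection bound in the next lemma comes from \cite{CJNfree}. We include a proof because we need it for all $\beta\le\beta_c$.

\begin{lemma}\label{boundary}
For $x,y\in\Lambda$, we have $g(x-y)-G(x,y)\le C\varrho(x)^{2-d}$. Consequently
\[
c\lambda^{-2}\min(\varrho(x),L)^2\le\chi(x)\le C\min(n,L)^2,\qquad
\bar\chi:=U_2/|\Lambda|\ge c\lambda^{-2}\chi_*.
\]
\end{lemma}

\begin{proof}
For the first claim, assume $x\ne y$ and $\beta>0$. For a box $V'\supset\Lambda_{n+1}$, let $\PP^{xy}_{V'}$ be the law of one current on $V'$ with sources $x,y$. The switching lemma for nested graphs \cite[Lemma 2.2]{ADS} says that $G(x,y)/G_{V'}(x,y)$ is the probability that the sum of this current and an independent sourceless current on $\Lambda$ connects $x$ to $y$ inside $\Lambda$. Hence
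\[
G_{V'}(x,y)-G(x,y)\le\sum_{\mathbb H}G_{V'}(x,y)\,\PP^{xy}_{V'}(x\leftrightarrow\mathbb H\text{ inside }\Lambda_{n+1}),
\]
where $\mathbb H$ ranges over the $2d$ hyperplanes $\{z_i=\pm(n+1)\}$.

These events are local, so each term converges as $V'\uparrow\Z^d$, to a limit independent of the exhaustion \cite{ADS}. If $V'$ is symmetric under the reflection $\vartheta$ in $\mathbb H$, the switching principle for reflected currents \cite[\S2.2]{DP} gives
\[
G_{V'}(x,y)\,\PP^{xy}_{V'}(x\leftrightarrow\mathbb H)\le G_{V'}(\vartheta x,y).
\]
So each limit is at most $g(\vartheta x-y)\le C\varrho(x)^{2-d}$, which proves the first claim.

With (I1), it follows that $G(x,y)\ge c\lambda^{-1}|x-y|^{2-d}$ for $2\le|x-y|\le c'\lambda^{-1/2}\min(\varrho(x),L)$, if $c'$ is small. Summing over $y$ gives the lower bound on $\chi(x)$; if the range is empty, use $\chi(x)\ge1$. The upper bound follows from (I1). Averaging the lower bound over $|x|\le n/2$ gives the bound on $\bar\chi$.
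\end{proof}

Next comes a finite-volume lower bound on $U_4$, in the spirit of \cite{AF}.

\begin{lemma}\label{U4lower}
We have $c\lambda^{-21}|\Lambda|\chi_*^4\le U_4\le2|\Lambda|\chi_*^4$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{simon}. For the lower bound, by Lemma~\ref{boundary} it suffices to prove
\begin{equation}\label{U4goal}
U_4\ge c\lambda^{-5}|\Lambda|\,\bar\chi^8/\chi_*^4.
\end{equation}

Let $\psi$ be the measure on triples $(x,y,\n)$ with $\partial\n=\{x\}\Delta\{y\}$ that is given by the weight of $\n$ divided by $Z_\Lambda$. Let $S$ be the cluster of $x$ in $\n$, and put $\pi_u=\psi[u\in S]$. Adding a sourceless current only enlarges the cluster, so \eqref{twopt} gives $\psi[u,v\in S]\le2\chi_*^2g(u-v)$. If two such clusters meet, all four marked points lie in one cluster of the sum of the two currents. Switching and the second moment inequality for $|S\cap S'|$ give
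\begin{equation}\label{secondmoment}
\frac{U_4}2\ge\psi\otimes\psi[S\cap S'\ne\emptyset]
\ge\frac{(\sum_u\pi_u^2)^2}{C\lambda|\Lambda|\chi_*^4}
\ge\frac{(\sum_u\pi_u)^4}{C\lambda|\Lambda|^3\chi_*^4}.
\end{equation}

We claim that $\beta\,\partial_\beta U_2\le d\sum_u\pi_u$. Fix an edge $uv$. By switching, $Z_\Lambda^2\operatorname{Cov}(\sigma_x\sigma_y,\sigma_u\sigma_v)$ is the weight of the pairs with $\partial\n_1=\{x\}\Delta\{y\}\Delta\{u,v\}$ and $\partial\n_2=\emptyset$ whose sum does not connect $u$ to $v$. In such a pair, $\n_1$ vanishes on $uv$, and it connects one of $x,y$ to $u$ and the other to $v$. Raising $\n_1$ to $1$ on $uv$ is injective and multiplies the weight by $\beta$. It produces a current with sources $\{x\}\Delta\{y\}$ and with $u\in S$. Summing over $x,y$ and over edges proves the claim.

The diagonal terms give $U_4\ge2|\Lambda|$. So \eqref{U4goal} holds when $\bar\chi\le C_1\lambda$, for any fixed $C_1$. Otherwise set $t=C_2\lambda/\bar\chi$. Choose $C_2$ large, and then $C_1$ large. By (I2) and $\bar\chi\le Cn^2$, we then have $\beta\ge\beta_c/2$, $t\le\beta_c/4$ and $U_2(\beta-t)\le|\Lambda|\bar\chi/2$. By the mean value theorem, at some $\beta'\in[\beta-t,\beta]$,
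\[
\partial_\beta U_2(\beta')\ge\frac{|\Lambda|\bar\chi}{2t}\ge\frac{c|\Lambda|\bar\chi^2}{\lambda}.
\]
Apply the claim and \eqref{secondmoment} at $\beta'$. Since $U_4$ and $\chi_*$ are nondecreasing in $\beta$, this proves \eqref{U4goal}.
\end{proof}

Since $\sum_uA(u)=U_4$, we have $\sum_ur_u\le\chi_*$. So \eqref{simon}, Lemma~\ref{U4lower} and Theorem~\ref{eighth} give
\begin{equation}\label{crude}
\max_ur_u\le C\lambda^{21}\chi_*n^{-d},\qquad\delta\le C\lambda^{21}\chi_*^2n^{-d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} for $d\ge5$]
Here $\lambda=1$ and $\chi_*\le Cn^2$, so $\delta\le Cn^{4-d}$. Lemma~\ref{transfer} gives \eqref{maineq}.

Lemmas~\ref{boundary} and~\ref{U4lower} give $U_2\asymp|\Lambda|\chi_*$ and $U_4\asymp|\Lambda|\chi_*^4$. For large $n$, Lemma~\ref{transfer} then gives $\E X_n^2\asymp U_2^2/\sqrt{U_4}\asymp|\Lambda|^{3/2}$. For bounded $n$, use $1\le|X_n|\le|\Lambda|$. At $\beta_c$ we have $\chi_*\asymp n^2$, and so $\delta\ge U_4/(24U_2^2)\ge cn^{4-d}$.
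\end{proof}

\section{Dimension four: controlling the weights $r_u$}\label{sec:four}

Let $d=4$. By Lemma~\ref{transfer}, it remains to prove $\delta\le C\lambda^{-c}$. Since $\delta\le70$, we may assume that $n$ exceeds any fixed constant. By \eqref{crude}, we may also assume $\chi_*\ge n^2\lambda^{-11}$. Put $M=\lambda^{70}$. The estimates of Section~\ref{sec:box} then give $\beta\ge\beta_c/2$ and
\begin{equation}\label{regime}
U_4\ge\frac{n^{12}}M,\qquad r_u\le\frac M{n^2},\qquad
\chi(u)\ge\frac{n^2}{M^{19}}\quad\text{if }\varrho(u)\ge\frac n{M^9}.
\end{equation}

For $R\ge1$ define
\[
s(R)=\sup_{R'\ge R}\frac{\Sigma(R')}{R'^2},\qquad\theta=s(\sqrt n).
\]
The function $s$ is nonincreasing and bounded by $C$, and $s(2R)\ge s(R)/4$. By (I4), $s(R)\asymp\Sigma(R)/R^2$. By (I3), $\Sigma(1+|x|)\ge c(1+|x|)^4g(x)$. Hence, for a suitable constant $C_0$,
\[
g(x)\le\Gamma(x):=C_0\frac{s(1+|x|)}{(1+|x|)^2}.
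\]
One of $|x|,|y|$ is at least $|x+y|/2$, so
\begin{equation}\label{3G}
\Gamma(x)\Gamma(y)\le C\,\Gamma(x+y)\big(\Gamma(x)+\Gamma(y)\big).
\end{equation}
For $w:\Lambda\to[0,\infty)$, set $\|w\|_\Gamma=\sup_{x\in\Z^4}\sum_{v\in\Lambda}\Gamma(x-v)w(v)$.

\begin{lemma}\label{spread}
If $0\le w\le M^3/n^2$, then $\sum_vr_vw(v)\le C(\log\lambda)^2\big(\|w\|_\Gamma+1/M\big)$.
\end{lemma}

\begin{proof}
Let $\kappa=c_0/\log\lambda$ with $c_0$ small. Let $\mathcal W$ be the set of functions with $0\le w\le M^4/n^2$ and $\|w\|_\Gamma\le\kappa$. With $\E^*$ the expectation under \eqref{Pstar}, we will prove
\begin{equation}\label{Theta}
\Theta:=\sup_{w\in\mathcal W}\E^*w(K)\le C\log\lambda.
\end{equation}
This suffices. Indeed $r_v\le\PP^*(v\in K)$, and for $w$ as in the statement, $\kappa w/(\|w\|_\Gamma+1/M)$ belongs to $\mathcal W$.

\emph{Step 1: two coupled copies.} Fix $w\in\mathcal W$. For $t\in[0,1]$, couple two copies $\sigma,\sigma'$ of the model by adding the interaction $t\sum_vw(v)\sigma_v\sigma'_v$. This is a ferromagnet on $\Lambda\times\{1,2\}$. Put
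\[
P_t(x,y)=\langle\sigma_x\sigma_y\rangle_t,\qquad Q_t(x,y)=\langle\sigma_x\sigma'_y\rangle_t,\qquad F_t=P_t+Q_t.
\]
The Griffiths and Lebowitz inequalities give
\[
0\le\partial_tQ_t(x,y)\le\partial_tF_t(x,y)\le\sum_vF_t(x,v)w(v)F_t(v,y).
\]
Initially $Q_0=0$ and $F_0(x,y)\le\Gamma(x-y)$. As long as $F_t\le2\Gamma$, \eqref{3G} bounds the right side by $C\kappa\Gamma(x-y)$. For small $c_0$, continuity therefore gives $F_t\le2\Gamma$ on all of $[0,1]$. Using also $\sum_{v\in\Lambda}\Gamma(x-v)\Gamma(v-y)\le C\lambda$, we get
\begin{equation}\label{PQ}
F_t(x,y)\le2\Gamma(x-y),\qquad Q_t(x,y)\le C\min\{\kappa\Gamma(x-y),\,M^5/n^2\}.
\end{equation}

\emph{Step 2: the cost of deleting a cluster.} Let $\zeta_H$ be the expectation of $\exp(\sum_{v\in H}w(v)\sigma_v\sigma'_v)$ for two independent copies of the model on $H$. Let $Q_t^H$ be the analogue of $Q_t$ on $H$. Apply \eqref{simon} in the coupled model with $T=K\times\{1,2\}$:
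\begin{align*}
\log\frac{\zeta_\Lambda}{\zeta_{\Lambda\setminus K}}
&=\int_0^1\sum_vw(v)\big(Q_t(v,v)-Q_t^{\Lambda\setminus K}(v,v)\big)\,dt\\
&\le\int_0^1\sum_vw(v)\sum_{u\in K}2P_t(v,u)Q_t(u,v)\,dt\ \le\ w'(K).
\end{align*}
Here $w'$ is the restriction to $\Lambda$ of the convolution $k*w$, where by \eqref{PQ} we may take
\[
k(x)=C\,\Gamma(x)\min\{\kappa\Gamma(x),\,M^5/n^2\}\one_{|x|\le2n}.
\]
Splitting the sum at $|x|=n/M^3$ gives $\sum_xk(x)\le C\kappa\log M+C/M$. This is at most $1/2$ for small $c_0$ and large $n$. Hence $2w'\in\mathcal W$.

\emph{Step 3: an exponential moment.} For $S\subset\Lambda$, decomposing according to the cluster $K$ of $x$ and switching gives
\[
\langle\sigma_x\sigma_y\sigma_S\rangle\langle\sigma_S\rangle+\langle\sigma_x\sigma_S\rangle\langle\sigma_y\sigma_S\rangle
=\mu_{xy}\big[\langle\sigma_{S\setminus K}\rangle_{\Lambda\setminus K}^2\big].
\]
The first product supplies the clusters with $|S\cap K|$ even, and the second those with $|S\cap K|$ odd. Multiply by $\prod_{v\in S}\sinh w(v)\prod_{v\notin S}\cosh w(v)$ and sum over $S$:
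\[
\zeta_\Lambda F_1(x,y)=\mu_{xy}\big[e^{w(K)}\zeta_{\Lambda\setminus K}\big].
\]
Steps 1 and 2 now give $\mu_2[e^{w(K)-w'(K)}]\le\sum_{x,y}F_1(x,y)\le Cn^6$. By \eqref{Pstar}, \eqref{regime} and $U_2\le Cn^6$, it follows that $\E^*e^{w(K)-w'(K)}\le CM$. Jensen's inequality yields $\E^*w(K)\le\log(CM)+\Theta/2$. Since $\Theta$ is finite, \eqref{Theta} follows.
\end{proof}

Define
\[
\mathcal A=\sup_{x\in\Z^4}\ \sum_{v\in\Lambda,\ |v-x|>n/M^2}\frac{\eta_v}{|v-x|^4}.
\]
Since $\eta_v\le1$, we have $\mathcal A\le C\log\lambda$.

\begin{lemma}\label{reduction}
We have $\delta\le C(\log\lambda)^4(\theta^2\mathcal A+1/M)$.
\end{lemma}

\begin{proof}
Theorem~\ref{eighth} and Lemma~\ref{spread}, applied with $w(v)=r_v\eta_v$, give
\[
\delta\le C(\log\lambda)^2\Big(\sup_x\sum_v\Gamma(x-v)r_v\eta_v+\frac1M\Big).
\]
Fix $x$. By \eqref{regime}, the sites with $|v-x|\le n/M$ contribute at most $C/M$ to the sum. The other sites contribute $\sum_vr_vw_x(v)$, where
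\[
w_x(v)=\eta_v\Gamma(x-v)\one_{|v-x|>n/M}\le CM^2/n^2.
\]
In the sum $\sum_v\Gamma(y-v)w_x(v)$, the sites with $|v-y|\le n/M^2$ contribute at most $C/M^2$. Every other nonzero term is at most $C\theta^2\eta_v(|v-x|^{-4}+|v-y|^{-4})$, with both distances larger than $n/M^2$. So $\|w_x\|_\Gamma\le C(\theta^2\mathcal A+1/M)$. Apply Lemma~\ref{spread} to $w_x$.
\end{proof}

If $\theta\le\lambda^{-1/20}$, Lemma~\ref{reduction} already gives $\delta\le C\lambda^{-c}$. The remaining case needs a better bound on $\mathcal A$.

\section{Dimension four: multiple intersections}\label{sec:mult}

Assume now that $\theta>\lambda^{-1/20}$. Let $B(R)=\sum_{|x|\le R}g(x)^2$. Then
\begin{equation}\label{bubble}
B(R)\asymp\sum_{j\ge0:\ 2^j\le R}s(2^j)^2 .
\end{equation}
The upper bound follows from $g\le\Gamma$. For the lower bound, put $b_0=B(1)$ and $b_i=B(2^i)-B(2^{i-1})$ for $i\ge1$. Cauchy--Schwarz in each dyadic shell gives
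\[
s(2^j)\le C4^{-j}\Sigma(2^j)\le C\sum_{i\le j}4^{i-j}\sqrt{b_i},
\]
and Young's convolution inequality finishes the proof of \eqref{bubble}. Since $s$ is bounded and nonincreasing, it follows that
\begin{equation}\label{bubble2}
B(R^7)\le CB(R),\qquad B(R)\le C\log(2R),\qquad B(n^{1/20})\ge c\lambda^{9/10}.
\end{equation}

Call an integer $\ell$ \emph{admissible} if $\ell\le n^{1/20}$ and $B(\ell)\ge\lambda^{1/4}$. An admissible $\ell$ satisfies $\ell\ge\exp(c\lambda^{1/4})$.

\begin{lemma}\label{local}
Let $\ell$ be admissible. Suppose the ball $\{y:|y-v|\le\ell^6\}$ lies in $\Lambda$, and that $f\ge0$ vanishes on it. Put $\phi(z)=\nu_z[e^{-f(K)}]$. Then
\begin{gather}
\nu_u[\one_{z\in K}\,e^{-f(K)}]\ge g(u-z)\phi(z)-C\chi_*\ell^{-6}\qquad\text{if }|u-v|,|z-v|\le2\ell^2,\label{lower}\\
\sum_{|z-v|\le\ell^2}g(z-v)^2\phi(z)\le CB(\ell)\phi(v)+\chi_*/\ell.\label{harnack}
\end{gather}
\end{lemma}

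\begin{proof}
Let $T$ be disjoint from the ball. A cluster that contains $u$ and meets $T$ must meet the sphere $|y-v|=\ell^6$, which has $O(\ell^{18})$ sites. So Lemma~\ref{boundary}, \eqref{deplete} and \eqref{onept} give
\[
g(u-z)-\E_TG_H(u,z)\le C\ell^{-12}+\mu_{uz}[K\cap T\ne\emptyset]\le C\ell^{-6}.
\]
Since $G_H(u,z)\le g(u-z)$ and $\chi_H\le\chi_*$, it follows that
\[
\nu_u[z\in K,\ K\cap T=\emptyset]=\E_T[G_H(u,z)\chi_H(z)]\ge g(u-z)\,\E_T\chi_H(z)-C\chi_*\ell^{-6}.
\]
Averaging over $T$ proves \eqref{lower}.

For \eqref{harnack} we first bound $g$ from below. Let $D$ be a large fixed power of two. For $R=2^j\le\ell^2$, put $\gamma_R=1$ if $s(DR)\ge s(R)/2$, and $\gamma_R=\lambda^{-1/20}$ otherwise. Since $\lambda^{-1/20}\le s\le C$ on $[1,\sqrt n]$, the second case occurs for at most $C\log\lambda$ values of $j$.

Let $R'=DR/\sqrt{\gamma_R}$, which is at most $\sqrt n$. In both cases $s(R')\ge c\gamma_Rs(R)$, with $c$ independent of $D$. For $|x|\le2R$, (I4) and (I3) give
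\[
cD^2R^2s(R)\le\Sigma(R')\le\Sigma(8R)+CR'^4g(x)\le64R^2s(R)+CR'^4g(x).
\]
Fix $D\ge8$ with $cD^2\ge128$. Then, for $R\le|x|<2R$,
\[
g_-:=c\gamma_R^2\,s(R)/R^2\ \le\ g(x)\ \le\ Cs(R)/R^2=:g_+ .
\]

Let $\mathcal S=\{z:R\le|z-v|<2R\}$ and $F=\sum_{z\in\mathcal S}\phi(z)$. By \eqref{lower} and \eqref{twopt},
\begin{align*}
\nu_v[|K\cap\mathcal S|\,e^{-f(K)}]&\ge g_-F-C\chi_*R^4\ell^{-6},\\
\nu_v[|K\cap\mathcal S|^2e^{-f(K)}]&\le2g_+\Sigma(4R)F\le Cs(R)^2F.
\end{align*}
Either the error term in the first line is at least $g_-F/2$, or Cauchy--Schwarz gives $(g_-F/2)^2\le C\phi(v)s(R)^2F$. In both cases,
\[
\sum_{z\in\mathcal S}g(z-v)^2\phi(z)\le g_+^2F\le C\gamma_R^{-4}s(R)^2\phi(v)+C\gamma_R^{-2}\chi_*R^2\ell^{-6}.
\]
Sum over $j$ and add the term $z=v$. By \eqref{bubble} and \eqref{bubble2}, the coefficient of $\phi(v)$ is at most $CB(\ell^2)+C\lambda^{1/5}\log\lambda\le CB(\ell)$. The errors add up to at most $C\lambda^{1/10}\chi_*\ell^{-2}\le\chi_*/\ell$.
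\end{proof}

\begin{lemma}\label{mult}
For every cube $\mathsf Q\subset\Lambda$ of side $\lfloor\sqrt n\rfloor$,
\[
\sum_{u\in\mathsf Q}\chi(u)^2\eta_u\le C\lambda^{-c}\sum_{u\in\mathsf Q}\chi(u)^2+C|\mathsf Q|\chi_*^2\,e^{-c\lambda^{1/4}}.
\]
\end{lemma}

\begin{proof}
Let $N=|K\cap K'|$ and $I_v=\one_{v\in K\cap K'}$. For $0\le p\le1$, put
\[
m(p)=\sum_{u\in\mathsf Q}\nu_u\otimes\nu_u[e^{-pN}].
\]
We derive a differential inequality for $m$.

Fix an admissible $\ell$ and write $B=B(\ell)$. Pack $\mathsf Q$ with a grid of disjoint cubes of side $\ell^7$, called cells. Call a site \emph{deep} if the ball of radius $\ell^6$ around it lies in one cell. All but $C|\mathsf Q|/\ell$ sites of $\mathsf Q$ are deep.

Fix a cell $\mathsf D$. Put $N'=|(K\cap K')\setminus\mathsf D|$ and
\[
q(v,z)=\nu_v\otimes\nu_z[e^{-pN'}]=q(z,v)\le\chi_*^2.
\]
Below, $\sum'$ is the sum over deep $v\in\mathsf D$ and over $u$ with $|u-v|\le\ell$. Since $e^{-pN}\ge e^{-pN'}(1-p\sum_{z\in\mathsf D}I_z)$, the sites $u\in\mathsf D$ contribute at least $T_1-pT_2$ to $-m'(p)$, where
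\[
T_1={\sum}'\,\nu_u\otimes\nu_u[I_ve^{-pN'}],\qquad
T_2={\sum}'\sum_{z\in\mathsf D}\nu_u\otimes\nu_u[I_vI_ze^{-pN'}].
\]

Apply \eqref{lower} to $K$ with $f=p\one_{K'\setminus\mathsf D}$, and then to $K'$ with $f=p\one_{K\setminus\mathsf D}$. Each term of $T_1$ is then at least $g(u-v)^2q(v,v)-C\chi_*^2\ell^{-6}$. Summing, and allowing for the sites that are not deep,
\begin{equation}\label{T1}
T_1\ge B\sum_{v\in\mathsf D}q(v,v)-CB|\mathsf D|\chi_*^2/\ell.
\end{equation}

In the same way, two applications of \eqref{twopt} bound each term of $T_2$ by
\[
g(v-z)^2\big[g(u-v)^2q(z,z)+g(u-z)^2q(v,v)+2g(u-v)g(u-z)q(v,z)\big].
\]
The first two summands contribute at most $2B(\ell^7)^2\sum_{v\in\mathsf D}q(v,v)$ in total. For the third, fix a deep $v$ and split the sum over $z$.
\begin{itemize}
\item If $|z-v|>\ell^2$, then $\sum_{|u-v|\le\ell}g(u-v)g(u-z)\le C\ell^{-2}$. These $z$ contribute at most $CB(\ell^7)\chi_*^2\ell^{-2}$.
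\item If $|z-v|\le\ell^2$, the same sum over $u$ is at most $B(\ell^7)$, by Cauchy--Schwarz. Applying \eqref{harnack} with $f=p\one_{K\setminus\mathsf D}$, and integrating over $K$ against $\nu_v$, gives
\[
\sum_{|z-v|\le\ell^2}g(v-z)^2q(v,z)\le CB\,q(v,v)+\chi_*^2/\ell.
\]
\end{itemize}
Since $B(\ell^7)\le CB$, there is a constant $C_3$ with
\begin{equation}\label{T2}
T_2\le C_3B^2\sum_{v\in\mathsf D}q(v,v)+CB|\mathsf D|\chi_*^2/\ell.
\end{equation}

Note that $q(v,v)\ge\nu_v\otimes\nu_v[e^{-pN}]$. Summing \eqref{T1} and \eqref{T2} over the cells therefore gives
\begin{equation}\label{ode}
-m'(p)\ge\frac{B(\ell)}2\Big(m(p)-\frac{C|\mathsf Q|\chi_*^2}{\ell}\Big)
\qquad\text{whenever }pB(\ell)\le\frac1{2C_3}.
\end{equation}
The increments $B(\ell+1)-B(\ell)$ are bounded, and $B(n^{1/20})\ge c\lambda^{9/10}$. So for each $p\in[\lambda^{-2/3},\lambda^{-1/3}]$ there is an admissible $\ell$ with $1/(4C_3)\le pB(\ell)\le1/(2C_3)$. Put $\mathcal E=C|\mathsf Q|\chi_*^2e^{-c\lambda^{1/4}}$ and $a=1/(8C_3)$. By \eqref{ode} and $m'\le0$,
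\[
-m'(p)\ge\frac ap\,(m(p)-\mathcal E)\qquad\text{for }\lambda^{-2/3}\le p\le\lambda^{-1/3}.
\]
Thus $p^a(m(p)-\mathcal E)$ is nonincreasing on this interval, and
\[
m(\lambda^{-1/3})\le\lambda^{-a/3}m(0)+\mathcal E.
\]
Finally, $m(0)=\sum_{u\in\mathsf Q}\chi(u)^2$, and $1/N\le p+e^{1-pN}$ for $N\ge1$. Taking $p=\lambda^{-1/3}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d=4$]
It remains to remove the weights $\chi(u)^2$ from Lemma~\ref{mult}. We first show, by the reflection argument of \cite{MMS}, that
\begin{equation}\label{chimono}
\chi(u+e_i)\le\chi(u)\qquad\text{if }0\le u_i<n.
\end{equation}
Let $\vartheta$ be the reflection in $\{x_i=u_i+\frac12\}$. If $x\in\Lambda$ and $x_i>u_i$, then $\vartheta x\in\Lambda$. Replace each such pair of spins by $\sigma_x^\pm=(\sigma_{\vartheta x}\pm\sigma_x)/2$, and keep the unpaired spins.

In these variables, $Y$ is a polynomial with nonnegative coefficients. So is $\sum_{x\sim y}\sigma_x\sigma_y$, up to an additive constant. Indeed, two mirror edges give $2(\sigma_x^+\sigma_y^++\sigma_x^-\sigma_y^-)$, and an edge crossing the plane gives $2(\sigma_x^+)^2-1$. Every other edge gives $(\sigma_x^++\sigma_x^-)\sigma_y$ with $y$ unpaired, or a product of two unpaired spins. Every monomial has nonnegative mean under the uniform measure. Expanding the Boltzmann weight gives $\langle\sigma^-_{u+e_i}Y\rangle\ge0$, which is \eqref{chimono}.

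Pack $\{1,\dots,n\}^4$ with a grid of cubes of side $h=\lfloor\sqrt n\rfloor$, and reflect the packing to the other orthants. This leaves $O(n^{7/2})$ sites uncovered. Call a cube \emph{good} if $\max\chi\le2\min\chi$ on it and all its sites satisfy $\varrho\ge n/M^9$.

The cubes in the positive orthant form $O(n^{3/2})$ chains under translation by $(h,h,h,h)$. By \eqref{chimono}, the maximum of $\chi$ on a cube is at most its minimum on the preceding cube of the chain. Since $1\le\chi\le Cn^2$, each chain has at most $C\lambda$ cubes with $\max\chi>2\min\chi$. So at most $Cn^{7/2}\lambda+Cn^4/M^9$ sites of $\Lambda$ lie outside good cubes. They contribute at most $C/M$ to $\mathcal A$.

On a good cube $\mathsf Q$, Lemma~\ref{mult} and \eqref{regime} give
\[
\frac1{|\mathsf Q|}\sum_{u\in\mathsf Q}\eta_u\le C\lambda^{-c}+CM^{38}e^{-c\lambda^{1/4}}\le C\lambda^{-c}.
\]
The weight $|v-x|^{-4}$ varies by at most a factor of two on any cube that meets $\{v:|v-x|>n/M^2\}$. Hence $\mathcal A\le C\lambda^{-c}\log\lambda$. Lemma~\ref{reduction} now gives $\delta\le C\lambda^{-c}$, and Lemma~\ref{transfer} gives \eqref{maineq}.
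\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, Geometric analysis of $\varphi^4$ fields and Ising models, I, II, \emph{Comm. Math. Phys.} 86 (1982), 1--48.

\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi_4^4$ models, \emph{Ann. of Math.} 194 (2021), 163--235.

\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, \emph{Comm. Math. Phys.} 334 (2015), 719--742.

\bibitem{AF} M. Aizenman and R. Fern\'andez, On the critical behavior of the magnetization in high-dimensional Ising models, \emph{J. Stat. Phys.} 44 (1986), 393--454.

\bibitem{AG} M. Aizenman and R. Graham, On the renormalized coupling constant and the susceptibility in $\varphi_4^4$ field theory and the Ising model in four dimensions, \emph{Nuclear Phys. B} 225 (1983), 261--288.

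\bibitem{CJNfree} F. Camia, J. Jiang and C. M. Newman, The effect of free boundary conditions on the Ising model in high dimensions, \emph{Probab. Theory Related Fields} 181 (2021); arXiv:2011.02814.

\bibitem{CJN} F. Camia, J. Jiang and C. M. Newman, Ising model with Curie--Weiss perturbation, \emph{J. Stat. Phys.} 188 (2022); arXiv:2111.05146.

\bibitem{CJNmono} F. Camia, J. Jiang and C. M. Newman, Monotonicity of Ursell functions in the Ising model, \emph{Comm. Math. Phys.} 401 (2023). Erratum: arXiv:2611.09151.

\bibitem{DP} H. Duminil-Copin and R. Panis, New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions, \emph{Comm. Math. Phys.} 406 (2025); arXiv:2404.05700.

\bibitem{JN} J. Jiang and C. M. Newman, Thermodynamic limit of the first Lee--Yang zero, \emph{Comm. Pure Appl. Math.} 77 (2024), 1224--1234.

\bibitem{LY} T. D. Lee and C. N. Yang, Statistical theory of equations of state and phase transitions, II, \emph{Phys. Rev.} 87 (1952), 410--419.

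\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, Correlation functions and boundary conditions in the Ising ferromagnet, \emph{J. Stat. Phys.} 17 (1977), 245--262.

\bibitem{New} C. M. Newman, Inequalities for Ising models and field theories which obey the Lee--Yang theorem, \emph{Comm. Math. Phys.} 41 (1975), 1--9.

\bibitem{SG} B. Simon and R. B. Griffiths, The $(\phi^4)_2$ field theory as a classical Ising model, \emph{Comm. Math. Phys.} 33 (1973), 145--164.

\end{thebibliography}
\end{document}
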